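\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[definition]{\sc Example}
\newtheorem{remark}[definition]{\sc Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Asso}{\mathrm{Asso}}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}

\title[Chambers of real arrangements and diagonals]{The chambers of real arrangements and the diagonals of the permutahedra}
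\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the families of real hyperplane arrangements, in growing dimension $d$ and with many more than $d^2$ hyperplanes, whose number of chambers is asymptotic to Schl\"afli's upper bound. The criterion asks that $d$ random hyperplanes be independent with high probability, and otherwise involves only the circuits of size at most about $\gamma d$, for an arbitrarily small constant $\gamma>0$. It follows from a version of Beck's theorem whose constants do not depend on the dimension. We use it to count asymptotically the geometric cellular diagonals of the permutahedra, which answers a question of G.~Laplante-Anfossi. We also show that the geometric diagonals of Loday's associahedra are in bijection with the chambers of the resonance arrangement, and that the enumeration of $k$-uniform threshold hypergraphs on $n$ vertices has a sharp transition at $k=\ln n$.
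\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{State of the art}
Cup products and tensor products of homotopy algebras both come from cellular approximations of the diagonals of polytopes \cite{SU04,MTTV21}. A construction of N.~Masuda, H.~Thomas, A.~Tonks and B.~Vallette \cite{MTTV21} turns any generic vector into such an approximation. G.~Laplante-Anfossi \cite{LA22} attached to every polytope $P$ a central hyperplane arrangement $\cH_P$, and proved that the approximation depends only on the chamber containing the vector. For the permutahedron, he showed that the normals of $\cH_P$ are the nonzero vectors with entries $0,\pm1$ and sum zero. He found $1$, $2$ and $12$ chambers compatible with the weak order in dimensions $2$, $3$ and $4$, and asked for their number in higher dimensions \cite[Remark~3.14]{LA22}. The faces of these diagonals have since been enumerated, and the operadic families among them classified \cite{DLPS23}. As far as we know, the number of diagonals has remained unknown.

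This question is a case of an old one. By a theorem of L.~Schl\"afli \cite{Sch01}, a central arrangement of $N$ hyperplanes in $\RR^d$ has at most $2\sum_{i<d}\binom{N-1}{i}$ chambers, with equality in general position. When $d^2=o(N)$, this bound is asymptotic to
\[ S(N,d)=\frac{2N^{d-1}}{(d-1)!}\ . \]
The arrangements met in combinatorics are far from general position, but one expects many of them to behave as if they were.

\begin{problem}
Determine which families of real arrangements have $(1+o(1))\,S(N,d)$ chambers.
\end{problem}

The most studied family has normals $\{\pm1\}^d$, and its chambers are the Boolean threshold functions. Yu.~Zuev \cite{Zue89} found the logarithm of their number. He used a theorem of A.~Odlyzko \cite{Odl88}: the span of $d-O(d/\ln d)$ random sign vectors typically contains no sign vector other than these and their opposites. J.~Kahn, J.~Koml\'os and E.~Szemer\'edi \cite{KKS95} extended this to $d-O(1)$ vectors. A.~Irmatov announced the asymptotic formula itself in \cite{Irm20}; see \cite[Section~1.1]{JSS21} for reservations about that argument. X.~Xie \cite{Xie26} recently proved it, with relative error $O(d^{-99})$. His work also covers the restriction of this arrangement to one of its hyperplanes, which is the resonance arrangement \cite{GMP21,Ant26}. On the closely related singularity problem for random matrices, the exponential rate is due to K.~Tikhomirov \cite{Tik20} and the sharp asymptotics to X.~Hu, Z.~Song and X.~Wu \cite{HSW26}.

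All these results concern vectors with independent coordinates. Their common difficulty is to exclude linear relations involving almost $d$ of the vectors. Relations among few vectors are usually handled by a union bound.

\subsection*{Present results}
Our main result, Theorem~\ref{thm:criterion}, gives a necessary and sufficient condition in the problem above, for arbitrary real arrangements. It shows that long relations never need to be examined. Its practical form is the following (Corollary~\ref{cor:practical}). Fix any $\gamma>0$, and suppose that with high probability
\begin{itemize}
\item $d$ random normal vectors are linearly independent, and
\item among $d-1$ random normal vectors, no $\gamma d$ have a further normal vector in their span.
\end{itemize}
Then the number of chambers is asymptotic to $S(N,d)$. No independence between coordinates, no integrality and no rate of convergence is assumed. The analogous statement is false over finite fields.

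The criterion follows from an incidence theorem (Theorem~\ref{thm:beck}). J.~Beck \cite{Bec83} proved that the line through two random points of a planar set typically contains boundedly many points of the set, unless some line contains a positive proportion of them. The known extensions to $\RR^d$ have constants depending on $d$ \cite{Bec83,Lun18}. We prove that, under the two hypotheses above, the hyperplane spanned by $d-1$ random vectors contains a number of further vectors which is bounded in probability, \emph{uniformly in $d$}.

The proof works in quotients of bounded dimension by random vectors. In large codimension, we use the isotropic position of F.~Barthe and J.~Forster \cite{Bar98,For02}. The idea of limiting dependent triples in this way is taken from Z.~Dvir, S.~Saraf and A.~Wigderson \cite{DSW17}, and the resulting bound is of the same kind as in the quantitative Sylvester--Gallai theorems \cite{BDWY11,DSW14}. We then descend to codimension one with the Szemer\'edi--Trotter theorem, following Beck's argument at each step. To pass to chambers we average broken circuits over a random order, as in \cite{Irm20}.

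We apply the criterion to the two extreme families of operahedra. For the permutahedron and for Loday's associahedron in $\RR^n$, we first show that distinct chambers give distinct diagonals (Theorem~\ref{thm:bijection}). For the associahedron, this identifies the diagonals with the chambers of the resonance arrangement, that is, with the vertices of Billera's White Whale. The numbers of geometric diagonals are then (Theorem~\ref{thm:diagonals})
\[
\delta(\Perm_n)\sim\frac{2e^{-3/16}}{(n-2)!}\left(\frac{3^{\,n+1/2}}{4\sqrt{\pi n}}\right)^{n-2}
\qquad\text{and}\qquad
\delta(\Asso_n)\sim\frac{2^{(n-1)(n-2)+1}}{(n-2)!}\ .
\]
The number asked for in \cite{LA22} is $\delta(\Perm_n)/n!$.

We give two further applications. Theorem~\ref{thm:alphabet} counts the chambers for the set of normals $A^n$, where $A$ is any finite set of reals. The cases $A=\{\pm1\}$ and $A=\{0,1\}$ are those of \cite{Xie26}, and for them only the proof is new. Theorem~\ref{thm:hypergraphs} shows that the number of $k$-uniform threshold hypergraphs starts to match Schl\"afli's bound at $k=\ln n$.

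\subsection*{Future directions}
Our method gives no useful error term, and we do not treat the operahedra lying between the associahedra and the permutahedra. Their fundamental arrangements have yet to be described, and one would then have to compare chambers with diagonals. It would also be interesting to know whether the first hypothesis above follows from the second when no hyperplane contains more than a fixed proportion $c<1$ of the normal vectors.

\subsection*{Conventions}
Vector spaces are real, and $[n]=\{1,\dots,n\}$. An event holds \emph{with high probability} if its probability tends to $1$ along the sequence under consideration. The letters $C$ and $c$ denote positive constants which may change from line to line. In Section~\ref{sec:beck} they are absolute.

\section{Random spans in a real configuration}\label{sec:beck}

In this section we prove the incidence theorem on which the rest of the paper depends. We first show that long relations are rare among $d-k$ random vectors when $k$ is a large constant. We then show that one more random vector multiplies the number of relations by a factor which is bounded in probability.

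\subsection{Extra vectors}

\begin{definition}[Configuration]
A \emph{configuration} is a set $V$ of $N$ nonzero, pairwise non-proportional vectors in a vector space $E$ of dimension $d$. We denote by $x_1,x_2,\dots$ independent uniform random elements of $V$, and by $\sigma=\sigma(V)$ the probability that $x_1,\dots,x_d$ are linearly dependent.
\end{definition}

\begin{definition}[Extra vector]
Let $B=(b_1,\dots,b_R)$ be a linearly independent tuple in $V$. An \emph{extra vector} of $B$ is an element $u=\sum c_ib_i$ of $V$ different from every $b_i$. Its \emph{support} is $\{i\mid c_i\neq0\}$, and its \emph{length} $|u|$ is the size of its support. A dependent tuple has no extra vector by convention. We write $X(B)$ for the number of extra vectors, and $X_\gamma(B)$ for the number of those of length at most $\gamma d$.
\end{definition}

Every extra vector has length at least $2$, and $|V\cap\Span B|=R+X(B)$ when $B$ is independent.

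\begin{theorem}[Dimension-free Beck theorem]\label{thm:beck}
For all $\gamma,\varepsilon\in(0,1)$ there are $K,d_0,\sigma_0>0$ with the following property. Let $V$ be a configuration with $d\geq d_0$ and $\sigma(V)\leq\sigma_0$, and let $s\geq1$. Then $B=(x_1,\dots,x_{d-1})$ satisfies
\[ \PP\big(X_\gamma(B)\leq s\ \text{ and }\ X(B)>Ks\big)\leq\varepsilon\ . \]
\end{theorem}

Until the end of the proof we fix $V$, $\gamma$ and $s$. For $k\geq1$ and $L\geq1$, let $\cE_k(L)$ be the event that $B=(x_1,\dots,x_{d-k})$ satisfies $X_\gamma(B)\leq s$ and $X(B)>Ls$. We denote its probability by $p_k(L)$. The event is invariant under permutations of $B$, and it implies that $B$ is independent.

\subsection{Large codimension}
The following lemma is a case of the results of \cite{Bar98,For02}. We include the short proof. Given a scalar product, we write $\hat x=x/\|x\|$.

\begin{lemma}[Isotropic position]\label{lem:isotropic}
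Let $\mu$ be a finitely supported probability measure on $\RR^D\setminus\{0\}$ which gives mass less than $1/D$ to every linear hyperplane. Then there is a scalar product on $\RR^D$ for which $\EE\langle\hat x,\hat y\rangle^2=1/D$, where $x$ and $y$ are independent of law $\mu$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is supported on unit vectors for the standard norm. Let $m<1/D$ be the largest mass of a hyperplane. As the support is finite, there is $\alpha\in(0,1]$ such that, for every unit vector $e$, the points of the support with $|\langle x,e\rangle|<\alpha$ do not span $\RR^D$. They have therefore mass at most $m$.

Let $T\in\mathrm{SL}_D(\RR)$ have largest singular value $\lambda\geq1$, attained at the unit vector $e$. For every unit vector $x$ we have $\|Tx\|\geq\lambda|\langle x,e\rangle|$ and $\|Tx\|\geq\lambda^{1-D}$. Hence
\[ \EE\ln\|Tx\|\geq(1-mD)\ln\lambda+\ln\alpha\ , \]
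and the left hand side attains its minimum at some $T$. We transport the standard scalar product by this $T$. Differentiating along $\exp(tM)T$ gives $\EE\langle\hat x,M\hat x\rangle=0$ for every symmetric $M$ of trace zero. So $\EE[\hat x\hat x^{\top}]=I/D$, and $\EE\langle\hat x,\hat y\rangle^2=\operatorname{tr}(I/D^2)=1/D$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $1\leq k\leq d-2$ and $D=k+2$. Then $p_k(2)\leq4\gamma^{-2}\big(4/D+D^D\sigma\big)$.
\end{proposition}

\begin{proof}
Let $R=d-k$ and $B=(x_1,\dots,x_R)$. Let $Z$ be the proportion of the extra vectors of $B$ whose support contains both $1$ and $2$, with $Z=0$ if $X(B)=0$. By symmetry among the $x_i$,
\[ \EE Z=\EE\left[\frac{\mathbf 1_{X(B)>0}}{X(B)}\sum_{u\text{ extra}}\frac{|u|(|u|-1)}{R(R-1)}\right]. \]
On $\cE_k(2)$, more than half of the extra vectors have length greater than $\gamma d$. Each of them gives a term at least $|u|^2/2d^2\geq\gamma^2/2$. So $\EE Z\geq\gamma^2p_k(2)/4$, and it remains to bound $\EE Z$ from above.

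Let $W=\Span(x_3,\dots,x_R)$. We say that $(x_3,\dots,x_R)$ is \emph{good} if it is independent and every hyperplane containing $W$ contains fewer than $N/D$ elements of $V$. If it is not good, then adding $D$ further random vectors produces $d$ dependent vectors with probability at least $D^{-D}$. So it is good with probability at least $1-D^D\sigma$.

We fix a good tuple. Lemma~\ref{lem:isotropic} applies to the image in $E/W$ of the uniform measure on $V\setminus W$. For $a\in V\setminus W$, let $\hat a$ be the normalized image of $a$ for the resulting scalar product. Let $\cT$ be the set of triples $(a,b,c)$ in $V\setminus W$ whose images are pairwise independent and span a space of dimension $2$. For such a triple, put
\[ \omega(a,b,c)=\frac1{|V\cap(W+\RR a+\RR b)|-R}=\frac1{X(a,b,x_3,\dots,x_R)}\ . \]
Both $\cT$ and $\omega$ are invariant under all permutations of $(a,b,c)$, since the subspace $W+\RR a+\RR b$ is. Moreover $(a,b,c)\in\cT$ exactly when $c$ is an extra vector of $(a,b,x_3,\dots,x_R)$ whose support contains $1$ and $2$. It follows that
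\[ \EE[Z\mid x_3,\dots,x_R]=\frac1{N^2}\sum_{\cT}\omega
\qquad\text{and}\qquad
\sum_{c\,:\,(a,b,c)\in\cT}\omega(a,b,c)\leq1\ \text{ for all }a,b\ . \]
For $(a,b,c)\in\cT$, the Gram matrix of $\hat a,\hat b,\hat c$ has trace $3$ and rank $2$, so the sum of the squares of its entries is at least $9/2$. This means that $\langle\hat a,\hat b\rangle^2+\langle\hat a,\hat c\rangle^2+\langle\hat b,\hat c\rangle^2\geq3/4$. By the symmetry of $\omega$,
\[ \frac34\sum_{\cT}\omega\ \leq\ 3\sum_{\cT}\omega(a,b,c)\langle\hat a,\hat b\rangle^2\ \leq\ 3\sum_{a,b\in V\setminus W}\langle\hat a,\hat b\rangle^2\ \leq\ \frac{3N^2}{D}\ . \]
So the conditional expectation of $Z$ is at most $4/D$. Since $Z\leq1$, we get $\EE Z\leq4/D+D^D\sigma$.
\end{proof}

\subsection{Descent}
The Szemer\'edi--Trotter theorem \cite{ST83} states that $m$ points and $m'$ lines in the real plane have at most $c_0\big((mm')^{2/3}+m+m'\big)$ incidences, for an absolute constant $c_0\geq1$. By generic projection, the same holds in every real projective space.

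Let $\Pi$ be a finite set of points in a real projective space, with positive integer weights $w(p)$ of total at most $N$. The weight $w(\ell)$ of a line is the total weight of its points. The weight of an ordered pair $(p,q)$ is $w(p)w(q)$.

\begin{lemma}[Weighted Beck lemma]\label{lem:weighted}
Let $h\geq1$, $A\geq1$ and $\eta>0$. The ordered pairs of distinct points of weight at most $h$ which span a line $\ell$ with $A^3h\leq w(\ell)\leq\eta N$ have total weight at most $C(1/A+\eta)N^2$.
\end{lemma}

\begin{proof}
For $g\geq1$, let $w_g(\ell)$ be the total weight of the points of $\ell$ of weight at most $g$. We first prove the following claim, for all $t>0$.
\begin{itemize}
\item[$(*)$] The ordered pairs of distinct points of weight at most $g$ which span a line $\ell$ with $t\leq w_g(\ell)\leq\eta N$ have total weight at most $C(g/t+\eta)N^2$.
\end{itemize}
All pairs together have weight at most $N^2$, so we may assume that $t\geq3c_0g$. Let $\tau\geq t$, and let $m'$ be the number of lines with $w_g(\ell)\geq\tau$. For $1\leq i\leq g$, put $\Pi_i=\{p\mid i\leq w(p)\leq g\}$. Then $w_g(\ell)=\sum_i|\Pi_i\cap\ell|$ and $\sum_i|\Pi_i|\leq N$. Summing the Szemer\'edi--Trotter bounds for the sets $\Pi_i$ and using H\"older's inequality, we obtain
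\[ \tau m'\leq c_0\big(g^{1/3}(Nm')^{2/3}+N+gm'\big)\ . \]
Since $c_0g\leq\tau/3$, this gives $m'\leq C(gN^2/\tau^3+N/\tau)$. So the lines with $\tau\leq w_g(\ell)<2\tau$ contribute at most $4\tau^2m'\leq C(gN^2/\tau+N\tau)$. Summing over the values $\tau=2^jt\leq\eta N$ proves $(*)$.

The line $\ell$ spanned by a pair $(p,q)$ as in the statement is of one of three types.
\begin{enumerate}
\item We have $w_h(\ell)\geq Ah$. Then we apply $(*)$ with $g=h$ and $t=Ah$.
\item All the points of $\ell$ have weight at most $A^2h$. Then we apply $(*)$ with $g=A^2h$ and $t=A^3h$.
\item We have $w_h(\ell)<Ah$, and $\ell$ contains a point $z$ of weight greater than $A^2h$. There are at most $N/(A^2h)$ such points $z$, and $z\neq p$. Given $z$ and $p$, the line is determined and the possible points $q$ have total weight less than $Ah$. These pairs have therefore total weight at most $N^2/A$.\qedhere
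\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:descent}
Let $1\leq k\leq d-2$ and $A,L\geq1$. Then
\[ p_k(3A^3L)\leq p_{k+1}(L)+C\left(\frac1A+\sqrt\sigma+\frac1{d-k}\right)^{1/2}. \]
\end{proposition}

\begin{proof}
Let $R=d-k$, $B=(x_1,\dots,x_R)$ and $\cE=\cE_k(3A^3L)$. We denote by $B_i$ the tuple $B$ with $x_i$ removed. We say that $i$ is \emph{tame} if $X(B_i)\leq Ls$, and we let $J$ be the number of tame indices.

On $\cE$ we have $X_\gamma(B_i)\leq X_\gamma(B)\leq s$. So the probability that $\cE$ holds and $i$ is not tame is at most $p_{k+1}(L)$. Averaging over $i$ gives $\EE[\mathbf 1_\cE(1-J/R)]\leq p_{k+1}(L)$. Let $\rho$ be the probability that $\cE$ holds and both $1$ and $2$ are tame. By symmetry, $\rho=\EE\big[\mathbf 1_\cE\frac{J(J-1)}{R(R-1)}\big]$, so $\EE[\mathbf 1_\cE J^2/R^2]\leq\rho+1/R$. The Cauchy--Schwarz inequality yields
\[ \PP(\cE)\leq p_{k+1}(L)+(\rho+1/R)^{1/2}\ . \]

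It remains to bound $\rho$. We condition on an independent tuple $B'=(x_3,\dots,x_R)$, with span $W$. We map $V\setminus W$ to the projective space of $E/W$, and weight each point of the image by its number of preimages. Suppose that $\cE$ holds and that $1$ and $2$ are tame. Then $x_1$ and $x_2$ have distinct images. The image of $x_1$ has weight
\[ 1+X(B_2)-X(B')\leq 2Ls\ , \]
and the same bound holds for $x_2$. Since $X(B')\leq X(B_1)\leq Ls$, the line through the two images has weight
\[ 2+X(B)-X(B')\geq(3A^3-1)Ls\geq A^3\cdot2Ls\ . \]
This weight is at most $|V\cap\Span B|$. Now $\EE|V\cap\Span B|=N\,\PP(x_{R+1}\in\Span B)\leq\sigma N$. By Markov's inequality, $|V\cap\Span B|>\sqrt\sigma N$ has probability at most $\sqrt\sigma$. Given $B'$, the pair $(x_1,x_2)$ is sent to $(p,q)$ with probability $w(p)w(q)/N^2$. So Lemma~\ref{lem:weighted}, with $h=2Ls$ and $\eta=\sqrt\sigma$, gives $\rho\leq C(1/A+\sqrt\sigma)$.
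\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beck}]
Let $K=2(3A^3)^{k-1}$. For $d\geq k+2$, we apply Proposition~\ref{prop:descent} $k-1$ times and then Proposition~\ref{prop:large}. This gives
\[ p_1(K)\leq\frac{16}{\gamma^2(k+2)}+\frac{4(k+2)^{k+2}\sigma}{\gamma^2}+Ck\left(\frac1A+\sqrt\sigma+\frac1{d-k}\right)^{1/2}. \]
We choose first $k$, then $A$, and then $d_0$ and $\sigma_0$, so that the right hand side is at most $\varepsilon$. These choices depend only on $\gamma$ and $\varepsilon$.
\end{proof}

\begin{example}[Elliptic curves]
One cannot conclude that $X(B)=0$. Take a cyclic subgroup of order $N$ of a real elliptic curve, with $d^2=o(N)$, and embed the curve in projective $(d-1)$-space by $d$ times its origin. Any $d-1$ distinct points are independent, and $d$ distinct points are dependent exactly when their sum is zero. So $\sigma\to0$ and $X_{1/2}(B)=0$, but $X(B)=1$ with high probability.
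\end{example}

\begin{example}[Finite fields]\label{ex:finite}
Let $q$ be a prime between $d$ and $2d$, and let $V$ consist of $N=qd^3$ random points of projective $(d-1)$-space over $\mathbb F_q$. Then $d$ random points of $V$ are independent with high probability. The expected number of extra vectors of $B$ of length at most $d/2$ is $O(N2^dq^{1-d/2})$, which tends to $0$. However $X(B)$ is close to $N/q=d^3$. So Theorem~\ref{thm:beck} is not a statement about all matroids.
\end{example}

\section{The number of chambers}\label{sec:chambers}

We now deduce the criterion for Schl\"afli's bound to be asymptotically attained. We then give a general way of checking its condition on short relations. Throughout this section, $V$ ranges over a sequence of configurations with $d\to\infty$, and $B=(x_1,\dots,x_{d-1})$. We denote by $r(V)$ the number of chambers of the arrangement $\{v^\perp\mid v\in V\}$ in the dual of $E$.

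\subsection{The criterion}
We endow $V$ with a uniformly random linear order, independent of the $x_i$.

\begin{definition}[Active vector]
An extra vector $u$ of $B$ is \emph{active} if it is smaller than $x_i$ for every $i$ in its support. We denote by $\pi(V)$ the probability that $B$ is independent and has no active extra vector.
\end{definition}

Given $B$, an extra vector $u$ is active with probability $1/(|u|+1)$. If $U$ is a set of extra vectors and the smallest element of $B\cup U$ lies in $U$, then this element is active. Therefore
\begin{equation}\label{eq:active}
\frac{|U|}{d-1+|U|}\ \leq\ \PP(\text{some }u\in U\text{ is active}\mid B)\ \leq\ \sum_{u\in U}\frac1{|u|}\ .
\end{equation}

\begin{lemma}\label{lem:nbc}
If $d^2=o(N)$, then $r(V)=(\pi(V)+o(1))\,S(N,d)$.
\end{lemma}

\begin{proof}
Fix a linear order on $V$, with least element $v_0$. A \emph{broken circuit} is a minimal dependent subset of $V$ with its least element removed. By the theorems of T.~Zaslavsky and H.~Whitney, $r(V)$ is the number of subsets of $V$ containing no broken circuit \cite[Theorems~2.5 and~4.12]{Sta07}. These are exactly the independent sets with no active extra vector.

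No broken circuit contains $v_0$, so adding or removing $v_0$ is an involution on these sets. Thus $r(V)$ is twice the number of those avoiding $v_0$, and the latter have at most $d-1$ elements. The subsets of $V$ with fewer than $d-1$ elements, and the $(d-1)$-subsets containing $v_0$, number $o\big(\binom N{d-1}\big)$. Finally $2\binom N{d-1}\sim S(N,d)$, and the $x_i$ are distinct with high probability. So $r(V)/S(N,d)$ differs by $o(1)$ from the probability that $B$ is independent with no active extra vector. The error is uniform in the order, and we conclude by averaging.
\end{proof}

\begin{theorem}[Criterion for Schl\"afli's bound]\label{thm:criterion}
Consider a sequence of real configurations with $d\to\infty$ and $d^2=o(N)$, and fix $\gamma\in(0,1)$. The following assertions are equivalent.
\begin{enumerate}
\item We have $r(V)\sim S(N,d)$.
\item We have $\sigma(V)\to0$, and with high probability $B$ has no active extra vector of length at most $\gamma d$.
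\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nbc}, the first assertion is equivalent to $\pi(V)\to1$.

Suppose that $\pi(V)\to1$. The second half of (2) is then immediate. Moreover $B$ is independent with high probability, and the lower bound in \eqref{eq:active} shows that $X(B)\leq d$ with high probability. On these events $\Span B$ contains at most $2d$ elements of $V$. So $\sigma(V)\leq o(1)+2d/N\to0$.

Suppose now that (2) holds. Then $B$ is independent with high probability. We apply the lower bound in \eqref{eq:active} to the extra vectors of length at most $\gamma d$, and see that $X_\gamma(B)/d$ tends to $0$ in probability. So there are numbers $s\geq1$, with $s=o(d)$, such that $X_\gamma(B)\leq s$ with high probability. Let $\varepsilon>0$, and let $K$ be given by Theorem~\ref{thm:beck}. Then $X(B)\leq Ks$ with probability at least $1-\varepsilon-o(1)$. On this event, the upper bound in \eqref{eq:active} shows that some extra vector of length greater than $\gamma d$ is active with probability at most $Ks/(\gamma d)=o(1)$. Hence $\liminf\pi(V)\geq1-\varepsilon$ for every $\varepsilon>0$.
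\end{proof}

\begin{corollary}\label{cor:practical}
Suppose that $d\to\infty$, that $\sigma(V)\to0$, and that $X_\gamma(B)=0$ with high probability for some fixed $\gamma\in(0,1)$. Then $r(V)\sim S(N,d)$, and $X(B)$ is bounded in probability.
\end{corollary}

\begin{proof}
The vectors $x_1,\dots,x_d$ are distinct with probability at most $\exp(-d(d-1)/2N)$, so $\sigma(V)\to0$ forces $d^2=o(N)$. We apply Theorem~\ref{thm:criterion}, and Theorem~\ref{thm:beck} with $s=1$.
\end{proof}

\begin{remark}
In Example~\ref{ex:finite}, the hypotheses of the corollary hold. By \eqref{eq:active}, we nevertheless have $\pi(V)\to0$. So the number of sets without broken circuit is $o(S(N,d))$ in that case.
\end{remark}

\subsection{Excluding short relations}
The next lemma is a crude form of the argument of \cite{Odl88}. It uses only a fraction of the coordinates, which allows them to be dependent.

\begin{lemma}\label{lem:short}
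For all $\beta>0$ and $\Lambda\geq1$, there is $\gamma\in(0,1)$ with the following property. Let $A\subset\RR$ have at least two elements, and let $\nu$ be a probability measure on $A$ giving mass at least $\beta$ to each of them. Let $y_1,\dots,y_d$ be independent random vectors of $A^m$, with $m\geq d/3$, whose laws are at most $\Lambda\nu^{\otimes m}$. Then with high probability as $d\to\infty$, no linear combination of the $y_i$ with between $2$ and $\gamma d$ nonzero coefficients belongs to $A^m$.
\end{lemma}

\begin{proof}
Fix $t$ indices, with $2\leq t\leq\gamma d$, and let $M$ be the $t\times m$ matrix whose rows are the corresponding $y_i$. At the cost of a factor $\Lambda^t$, we may assume that the entries of $M$ are independent of law $\nu$.

A subspace of dimension $i$ is a graph over some $i$ coordinates, so its mass is at most $(1-\beta)^{m-i}$. Hence $M$ has rank less than $t$ with probability at most $t(1-\beta)^{m-t}$.

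Suppose that $M$ has rank $t$, and that $cM\in A^m$ for a vector $c$ with no zero entry. Then $c$ is determined by $t$ independent columns of $M$ and by the $t$ corresponding entries of $cM$. There are at most $\binom mt\beta^{-t}$ choices for the positions of these columns and for these entries. We fix such a choice and condition on these columns. The set $c_1A+c_2A$ has at least $2|A|-1>|A|$ elements. So each remaining column $\xi$ satisfies $\langle c,\xi\rangle\in A$ with probability at most $1-\beta^2$, as one sees by conditioning on $\xi_3,\dots,\xi_t$.

Altogether, the probability of failure is at most
\[ \sum_{2\leq t\leq\gamma d}\binom dt\Lambda^t\left(t+\binom mt\beta^{-t}\right)(1-\beta^2)^{m-t}\ . \]
Since $d\leq3m$, this is exponentially small in $m$ when $\gamma$ is small enough.
\end{proof}

\begin{theorem}[Finite alphabets]\label{thm:alphabet}
Let $A\subset\RR$ be a finite set with $q\geq2$ elements. Put $\kappa=2$ if $A=-A$, and $\kappa=1$ otherwise. The number of chambers cut out in $\RR^n$ by the hyperplanes orthogonal to the nonzero vectors of $A^n$ is asymptotic to
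\[ \frac{2}{(n-1)!}\left(\frac{q^n}{\kappa}\right)^{n-1}. \]
\end{theorem}

\begin{proof}
Let $V$ contain one vector of $A^n$ on each line spanned by such a vector. All but an exponentially small proportion of the vectors $x\in A^n$ use every element of $A$. For these, a nonzero multiple $\lambda x$ lies in $A^n$ only if $\lambda A=A$, so the line of $x$ contains exactly $\kappa$ nonzero vectors of $A^n$. Hence $N=(1+O(e^{-cn}))\,q^n/\kappa$. For the same reason, up to an exponentially small error in total variation, we may sample the lines of the $x_i$ by taking uniform vectors of $A^n$.

J.~Koml\'os proved that an $n\times n$ matrix whose entries are independent copies of a fixed non-constant random variable is invertible with high probability \cite{Kom68}. So $\sigma(V)\to0$. Lemma~\ref{lem:short} gives $X_\gamma(B)=0$ with high probability, and Corollary~\ref{cor:practical} applies.
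\end{proof}

\begin{example}
For $A=\{0,\pm1\}$, the chambers in the positive orthant are the linear orders on the subsets of $[n]$ which are induced by a probability measure on $[n]$ \cite{FG76}. Their number is asymptotic to $3^{n(n-1)}/\big(4^{n-1}(n-1)!\big)$.
\end{example}

\section{The diagonals of the permutahedra and of the associahedra}\label{sec:diagonals}

This section has two parts. Distinct chambers of a fundamental arrangement may define the same diagonal \cite[Remark~1.24]{LA22}, and we first show that this does not happen for the permutahedra or for Loday's associahedra. We then count the chambers.

\subsection{Chambers and diagonals}
We recall the setting of \cite[Section~1]{LA22}. Let $P\subset\RR^n$ be a polytope, and put $P_z=P\cap(2z-P)$ for $z\in P$. The arrangement $\cH_P$ consists of the linear hyperplanes orthogonal to an edge of some $P_z$. If $v$ lies in a chamber, then $\langle v,\cdot\rangle$ has a unique minimizer and a unique maximizer on each $P_z$. Sending $z$ to this pair of points defines a cellular approximation $\triangle_v:P\to P\times P$ of the diagonal. It depends only on the chamber of $v$ \cite[Proposition~1.23]{LA22}.

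\begin{definition}[Geometric diagonal]
The maps $\triangle_v$ are the \emph{geometric diagonals} of $P$. We denote their number by $\delta(P)$.
\end{definition}

For $f\in\RR^n$, let $P^f$ be the face of $P$ on which $\langle f,\cdot\rangle$ is maximal. We say that a vector is \emph{parallel} to a face if it belongs to the direction of its affine hull.

\begin{lemma}\label{lem:wall}
Suppose that, for each hyperplane $a^\perp$ of $\cH_P$, every $w\in a^\perp$ can be written as $g-f$ with $a$ parallel to both $P^f$ and $P^g$. Then distinct chambers of $\cH_P$ define distinct diagonals.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ lie in distinct chambers. The segment between them meets some hyperplane $a^\perp$ of $\cH_P$, at a point $w=g-f$. If $\triangle_v=\triangle_{v'}$, then $v$ and $v'$ have the same unique maximizer on each $P_z$. So $w$ has a unique maximizer on each $P_z$ as well.

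Choose $x$ and $y$ in the relative interiors of $P^f$ and $P^g$, and let $z=(x+y)/2$. For every small $t$, the point $y+ta=2z-(x-ta)$ maximizes $g$ on $P$ and maximizes $-f$ on $2z-P$. It therefore maximizes $w$ on $P_z$, a contradiction.
\end{proof}

Up to translation, the permutahedron and Loday's associahedron in $\RR^n$ are the Minkowski sums \cite{Pos09}
\[ \Perm_n=\sum_{i<j}\conv(e_i,e_j)\qquad\text{and}\qquad\Asso_n=\sum_{i<j}\conv(e_i,e_{i+1},\dots,e_j)\ . \]
Both have dimension $n-1$. Their fundamental arrangements are given in \cite[Theorem~3.6 and Example~1.21]{LA22}.
\begin{itemize}
\item For $\Perm_n$, the normals are the nonzero vectors of $\{0,\pm1\}^n$ with sum zero.
\item For $\Asso_n$, they are the vectors $e_{i_1}-e_{i_2}+\cdots-e_{i_{2k}}$, with $i_1<\cdots<i_{2k}$ and $k\geq1$.
\end{itemize}
The \emph{resonance arrangement} in $\RR^{m}$ has as normals the nonzero vectors of $\{0,1\}^{m}$.

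\begin{theorem}\label{thm:bijection}
For $P=\Perm_n$ and $P=\Asso_n$, the geometric diagonals of $P$ are in bijection with the chambers of $\cH_P$. For $\Asso_n$, they are also in bijection with the chambers of the resonance arrangement in $\RR^{n-1}$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:wall}. Recall that $P^f$ is the Minkowski sum of the corresponding faces of the summands of $P$.
\begin{enumerate}
\item Let $P=\Perm_n$. Then $e_i-e_j$ is parallel to $P^f$ whenever $f_i=f_j$. Write $a=\sum_t(e_{i_t}-e_{j_t})$, where $t$ ranges over the integers modulo $k$ and the $2k$ indices are distinct. Let $w\in a^\perp$. The numbers $w_{j_t}-w_{i_{t+1}}$ have sum zero, so they can be written as $\phi_{t+1}-\phi_t$. We put $f_{i_t}=f_{j_t}=\phi_t$, we let the other coordinates of $f$ vanish, and we put $g=f+w$. Then $g_{j_t}=g_{i_{t+1}}$. Since $a=\sum_t(e_{i_{t+1}}-e_{j_t})$ as well, $a$ is parallel to both faces.

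\item Let $P=\Asso_n$. We call a pair $i<j$ an \emph{$f$-arc} if $f_i=f_j\geq f_l$ for all $i<l<j$. In this case $e_i-e_j$ is parallel to $P^f$. Outside the support of $a$, we may give $f$ and $g$ very negative values with the prescribed difference, and this destroys no arc. It is therefore enough to prove the following claim.

\emph{If $w\in\RR^{2k}$ satisfies $\sum(-1)^iw_i=0$, then $w=g-f$, where $[2k]$ has a partition into $f$-arcs and a partition into $g$-arcs, each arc joining an odd index to an even one.}

We argue by induction. For $k=1$ we take $f=0$. Let $k\geq2$. The differences $w_i-w_{i+1}$ with $i$ odd have sum zero, so the sequence of all the differences cannot strictly alternate in sign. Hence some triple $w_i,w_{i+1},w_{i+2}$ is weakly monotone. Replacing $w$ by $-w$ exchanges $f$ and $g$, so we may assume that $w_i\leq w_{i+1}\leq w_{i+2}$.

We merge these three indices into a single index $*$, with value $w_*=w_i-w_{i+1}+w_{i+2}$. The alternating sum is still zero, and we obtain $f'$ and $g'$ by induction. We keep their values at the other indices, and we put
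\begin{align*}
f_i&=f'_*\ , & f_{i+1}=f_{i+2}&=f'_*+w_i-w_{i+1}\ ,\\
g_{i+2}&=g'_*\ , & g_i=g_{i+1}&=g'_*+w_{i+1}-w_{i+2}\ .
\end{align*}
Since $g'_*-f'_*=w_*$, we have $g-f=w$. The values in the right hand column are at most $f'_*$ and $g'_*$ respectively. So every $f'$-arc becomes an $f$-arc when $*$ is replaced by $i$, and every $g'$-arc becomes a $g$-arc when $*$ is replaced by $i+2$. Parities are preserved. The $f$-arc $(i+1,i+2)$ and the $g$-arc $(i,i+1)$ complete the two partitions.
\end{enumerate}
For the last assertion, we use the coordinates $y_i=v_i-v_{i+1}$ on the quotient of $\RR^n$ by the constant vectors. The form $v_{i_1}-v_{i_2}+\cdots-v_{i_{2k}}$ is the sum of the $y_i$ over the set $[i_1,i_2)\cup\cdots\cup[i_{2k-1},i_{2k})$. Every nonempty subset of $[n-1]$ arises exactly once in this way.
\end{proof}

\begin{example}
The known values for the resonance arrangement \cite{GMP21} show that the associahedra of dimensions $1$ to $5$ have $2$, $6$, $32$, $370$ and $11292$ geometric diagonals.
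\end{example}

\subsection{Enumeration}
Let $\Omega_n$ be the set of vectors of $\{0,\pm1\}^n$ with sum zero. Its cardinality is the central trinomial coefficient, which has the classical expansion
\begin{equation}\label{eq:trinomial}
T_n=\frac{3^{\,n+1/2}}{2\sqrt{\pi n}}\left(1-\frac3{16n}+O(n^{-2})\right).
\end{equation}
The central coefficient of $(1+z+z^2)^{n-m}$ is the largest one. So for $n$ large and $m\leq n/2$, any $m$ coordinates of a uniform element of $\Omega_n$ take prescribed values with probability at most
\begin{equation}\label{eq:marginal}
T_{n-m}/T_n\leq\tfrac32\cdot3^{-m}\ .
\end{equation}
The following lemma adapts Koml\'os's argument to $\Omega_n$. We use the Erd\H os--Littlewood--Offord inequality \cite{Erd45}: a sum of $m$ nonzero reals with independent uniform signs takes any given value with probability $O(m^{-1/2})$.

\begin{lemma}\label{lem:komlos}
With high probability, $n-1$ independent uniform elements $y_1,\dots,y_{n-1}$ of $\Omega_n$ are linearly independent.
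\end{lemma}

\begin{proof}
Let $F_j=\Span(y_1,\dots,y_j)$. We must exclude the events $y_{j+1}\in F_j$ for $0\leq j\leq n-2$. A subspace of dimension $j$ contains at most $3^j$ points of $\{0,\pm1\}^n$. So the events with $j\leq n-\ln n$ have total probability $O(3^{n-\ln n}/T_n)=o(1)$.

Let $\alpha\in(0,1/8)$ and $h=\lfloor n/2\rfloor$. Let $\mathcal G$ be the event that no nonzero vector with at most $\alpha n$ nonzero coordinates is orthogonal to $y_1,\dots,y_h$. Fix a set $I$ of $\lfloor\alpha n\rfloor$ coordinates. By \eqref{eq:marginal}, the restriction of $y_i$ to $I$ lies in a given proper subspace of $\RR^I$ with probability at most $1/2$. So the restrictions of $y_1,\dots,y_h$ fail to span $\RR^I$ with probability at most $\PP(\Bin(h,1/2)\leq n/8)\leq e^{-cn}$, with $c$ absolute. We fix $\alpha$ small enough for a union bound over $I$ to show that $\mathcal G$ holds with high probability.

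Now let $n-\ln n<j\leq n-2$, and condition on vectors $y_1,\dots,y_j$ satisfying $\mathcal G$. Choose a non-constant vector $a$ orthogonal to $F_j$. We may subtract any constant vector from $a$, so fewer than $(1-\alpha)n$ of its coordinates share a common value. A maximal family of disjoint pairs $\{i,i'\}$ with $a_i\neq a_{i'}$ therefore has more than $\alpha n/2$ members.

A uniform vector of $\{0,\pm1\}^n$ has two different entries on each of these pairs independently with probability $2/3$. As $3^n/T_n=O(\sqrt n)$, the vector $y_{j+1}$ has different entries on at least $\alpha n/4$ of the pairs, except with exponentially small probability. Its law is invariant under exchanging the two entries of any pair. Making these exchanges at random, we obtain $\PP(\langle a,y_{j+1}\rangle=0)=O(n^{-1/2})$ from the Erd\H os--Littlewood--Offord inequality. There are at most $\ln n$ such values of $j$, which concludes the proof.
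\end{proof}

\begin{theorem}[Number of diagonals]\label{thm:diagonals}
As $n\to\infty$,
\[
\delta(\Perm_n)\sim\frac{2}{(n-2)!}\left(\frac{T_n}2\right)^{n-2}\sim\frac{2e^{-3/16}}{(n-2)!}\left(\frac{3^{\,n+1/2}}{4\sqrt{\pi n}}\right)^{n-2}
\]
and $\delta(\Asso_n)\sim2^{(n-1)(n-2)+1}/(n-2)!$. Exactly $\delta(\Perm_n)/n!$ diagonals of the permutahedron are defined by vectors which induce the weak order on its vertices.
\end{theorem}

\begin{proof}
Let $V$ contain one vector from each pair $\pm x$ in $\Omega_n\setminus\{0\}$. It is a configuration of $N=(T_n-1)/2$ vectors in a space of dimension $d=n-1$, and $\delta(\Perm_n)=r(V)$ by Theorem~\ref{thm:bijection}. Up to signs and an exponentially small error, we may sample the $x_i$ uniformly from $\Omega_n$. Lemma~\ref{lem:komlos} gives $\sigma(V)\to0$. By \eqref{eq:marginal}, Lemma~\ref{lem:short} applies to the first $\lfloor n/2\rfloor$ coordinates of the $x_i$, so $X_\gamma(B)=0$ with high probability. Corollary~\ref{cor:practical} gives the first equivalent, and \eqref{eq:trinomial} gives the second.

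The formula for the associahedron follows from Theorem~\ref{thm:bijection} and from Theorem~\ref{thm:alphabet} with $A=\{0,1\}$.

Finally, the edges of $\Perm_n$ have the directions $e_i-e_j$, so the vectors inducing the weak order form one chamber of the braid arrangement. The arrangement $\cH_{\Perm_n}$ contains the braid arrangement and is invariant under permutations of the coordinates. So each of the $n!$ braid chambers contains the same number of its chambers.
\end{proof}

\section{Threshold hypergraphs}\label{sec:hypergraphs}

We end with a family of sparse normal vectors, for which Schl\"afli's bound is attained only beyond a threshold. A $k$-uniform hypergraph on $[n]$ is a \emph{threshold hypergraph} if there are real weights on the vertices such that its edges are the $k$-subsets of positive total weight. These hypergraphs correspond to the chambers of the arrangement whose normals are the indicator vectors of the $k$-subsets. They also correspond to the vertices of the polytope of degree sequences \cite{BS02}. We denote their number by $\theta(n,k)$.

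\begin{theorem}\label{thm:hypergraphs}
Fix $\varepsilon>0$, and let $3\leq k=k(n)\leq n/2$. Then
\[ \frac{(n-1)!\;\theta(n,k)}{2\binom nk^{n-1}}\ \longrightarrow\ \begin{cases}1&\text{if }k\geq(1+\varepsilon)\ln n\ ,\\ 0&\text{if }k\leq(1-\varepsilon)\ln n\ .\end{cases} \]
\end{theorem}

\begin{proof}
Let $V$ be the set of indicator vectors, so that $d=n$, $N=\binom nk$ and $d^2=o(N)$.

Suppose first that $k\leq(1-\varepsilon)\ln n$. A given coordinate vanishes on all of $B$ with probability $(1-k/n)^{n-1}\geq n^{\varepsilon-1-o(1)}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, at least two coordinates vanish on $B$ with high probability. Then $B$ is dependent, so $\pi(V)\to0$ and Lemma~\ref{lem:nbc} applies.

Suppose now that $k\geq(1+\varepsilon)\ln n$. In this range, A.~Ferber, M.~Kwan and L.~Sauermann proved that an $n\times n$ matrix with independent uniform rows in $V$ is invertible with high probability \cite{FKS22}. By Corollary~\ref{cor:practical}, it remains to find $\gamma$ such that $X_\gamma(B)=0$ with high probability.

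Let $p=k/n$. For $p\geq1/200$, let $m=\lfloor n/2\rfloor$. The law of the first $m$ coordinates of $x_i$ has density at most
\[ \max_j\PP(\Bin(n-m,p)=j)\,\big/\,\PP(\Bin(n,p)=k)\leq C \]
with respect to independent Bernoulli variables of parameter $p$. So Lemma~\ref{lem:short} applies.

From now on $p<1/200$. An extra vector $u$ of length at most $\gamma n$ gives a relation $c_0u=\sum c_ix_i$ with coprime integer coefficients. Let $I$ be the set of indices $i\geq1$ for which $c_i$ is odd. Modulo $2$, the sum of the $x_i$ over $I$ equals $u$ if $c_0$ is odd, and equals $0$ if $c_0$ is even. In both cases $I$ is nonempty. It is not a singleton, since no $x_i$ equals $u$ or $0$. So it is enough to show that, with high probability, every sum modulo $2$ of $t$ of the $x_i$, with $2\leq t\leq\gamma n$, has more than $k$ nonzero entries. We distinguish two ranges.
\begin{enumerate}
\item Let $t\leq n/(64k)$. If the sum has at most $k$ nonzero entries, then the union of the $t$ sets has at most $k+(tk-k)/2\leq3tk/4$ elements. We draw the $tk$ elements of the sets one at a time. Each draw repeats an earlier one with conditional probability at most $2tk/n$, and at least $tk/4$ draws must do so. This has probability at most $2^{tk}(2tk/n)^{tk/4}=y^{tk/4}$, where $y=32tk/n\leq1/2$. There are at most $(en/t)^t=(32ek/y)^t$ choices of $t$ indices. For $k\geq4$, this range thus contributes at most $\sum_{t\geq2}(64ek\,2^{-k/4})^t$, which tends to $0$.

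\item Let $t>n/(64k)$, and put $t_0=\lceil n/(64k)\rceil$. We condition on all but $t_0$ of the $t$ vectors. We replace these $t_0$ by vectors with independent Bernoulli entries of parameter $p$, at the cost of a factor $(C\sqrt k)^{t_0}=e^{o(n)}$. The entries of the sum are now independent, and each is nonzero with probability at least
\[ \tfrac12\big(1-(1-2p)^{t_0}\big)\geq\tfrac12\big(1-e^{-1/32}\big)>\tfrac1{66}\ . \]
By Hoeffding's inequality, at most $k<n/200$ of them are nonzero with probability at most $e^{-cn}$, with $c$ absolute. For $\gamma$ small enough, we conclude by a union bound over all sets of at most $\gamma n$ indices.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{BDWY11}

\bibitem[Ant26]{Ant26} M.~Anthony, \emph{Chamber geometry and specification numbers of Boolean threshold functions}, arXiv:2606.29477.

\bibitem[BDWY11]{BDWY11} B.~Barak, Z.~Dvir, A.~Wigderson and A.~Yehudayoff, \emph{Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes}, STOC 2011, arXiv:1009.4375.

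\bibitem[Bar98]{Bar98} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem[Bec83]{Bec83} J.~Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry}, Combinatorica \textbf{3} (1983), 281--297.

\bibitem[BS02]{BS02} N.~L. Bhanu Murthy and M.~K. Srinivasan, \emph{The polytope of degree sequences of hypergraphs}, Linear Algebra Appl. \textbf{350} (2002), 147--170.

\bibitem[DLPS23]{DLPS23} B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl, \emph{Cellular diagonals of permutahedra}, arXiv:2308.12119.

\bibitem[DSW14]{DSW14} Z.~Dvir, S.~Saraf and A.~Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma \textbf{2} (2014), e4.

\bibitem[DSW17]{DSW17} Z.~Dvir, S.~Saraf and A.~Wigderson, \emph{Superquadratic lower bound for 3-query locally correctable codes over the reals}, Theory Comput. \textbf{13} (2017).

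\bibitem[Erd45]{Erd45} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem[FKS22]{FKS22} A.~Ferber, M.~Kwan and L.~Sauermann, \emph{Singularity of sparse random matrices: simple proofs}, Combin. Probab. Comput. \textbf{31} (2022), 21--28.

\bibitem[FG76]{FG76} T.~Fine and J.~Gill, \emph{The enumeration of comparative probability relations}, Ann. Probab. \textbf{4} (1976), 667--673.

\bibitem[For02]{For02} J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem[GMP21]{GMP21} S.~Gutekunst, K.~M\'esz\'aros and T.~K. Petersen, \emph{Root cones and the resonance arrangement}, Electron. J. Combin. \textbf{28} (2021).

\bibitem[HSW26]{HSW26} X.~Hu, Z.~Song and X.~Wu, \emph{Sharp singularity asymptotics for discrete random matrices}, arXiv:2609.39463.

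\bibitem[Irm20]{Irm20} A.~A. Irmatov, \emph{Singularity of $\{\pm1\}$-matrices and asymptotics of the number of threshold functions}, arXiv:2004.03400.

\bibitem[JSS21]{JSS21} V.~Jain, A.~Sah and M.~Sawhney, \emph{Singularity of discrete random matrices}, Geom. Funct. Anal. \textbf{31} (2021), arXiv:2010.06554.

\bibitem[KKS95]{KKS95} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem[Kom68]{Kom68} J.~Koml\'os, \emph{On the determinant of random matrices}, Studia Sci. Math. Hungar. \textbf{3} (1968), 387--399.

\bibitem[LA22]{LA22} G.~Laplante-Anfossi, \emph{The diagonal of the operahedra}, Adv. Math. \textbf{405} (2022), arXiv:2110.14062.

\bibitem[Lun18]{Lun18} B.~Lund, \emph{Essential dimension and the flats spanned by a point set}, Combinatorica \textbf{38} (2018).

\bibitem[MTTV21]{MTTV21} N.~Masuda, H.~Thomas, A.~Tonks and B.~Vallette, \emph{The diagonal of the associahedra}, J. \'Ec. polytech. Math. \textbf{8} (2021), 121--146.

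\bibitem[Odl88]{Odl88} A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem[Pos09]{Pos09} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem[SU04]{SU04} S.~Saneblidze and R.~Umble, \emph{Diagonals on the permutahedra, multiplihedra and associahedra}, Homology Homotopy Appl. \textbf{6} (2004), 363--411.

\bibitem[Sch01]{Sch01} L.~Schl\"afli, \emph{Theorie der vielfachen Kontinuit\"at}, Z\"urich, 1901.

\bibitem[Sta07]{Sta07} R.~P. Stanley, \emph{An introduction to hyperplane arrangements}, Geometric combinatorics, IAS/Park City Math. Ser. \textbf{13} (2007), 389--496.

\bibitem[ST83]{ST83} E.~Szemer\'edi and W.~T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem[Tik20]{Tik20} K.~Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. \textbf{191} (2020), 593--634.

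\bibitem[Xie26]{Xie26} X.~Xie, \emph{Boolean threshold functions, neuron capacity, and memory retrieval}, arXiv:2609.29756.

\bibitem[Zue89]{Zue89} Yu.~A. Zuev, \emph{Asymptotics of the logarithm of the number of threshold functions of the algebra of logic}, Soviet Math. Dokl. \textbf{39} (1989), 512--513.

\end{thebibliography}

\end{document}
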